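\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em,itemsep=2pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\adm}{\mathrm a}
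\newcommand{\wa}{\mathrm{wa}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Bp}{B_{\mathrm{dR}}^+}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Bun}{Bun}

\title{Cocompactness in the $\Bp$-Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,\{\mu\},[b])$ be a period datum over a $p$-adic field $F$, with no restriction on $\mu$ or $b$. We prove that the weakly admissible locus in the Schubert variety $\Gr_{G,\le\mu}$ of the $\Bp$-Grassmannian is cocompact under $J_b(F)$. We also prove that the admissible locus, in the Schubert variety or in its open cell, is cocompact exactly when it equals the weakly admissible locus. This removes the minuscule hypothesis from the theorems of Shram and Mieda on a conjecture of Chen--Fargues--Shen. For basic $b$ we determine which locally closed unions of Newton strata are cocompact. The main tool is a Kempf--Ness function defined by volumes of modules over an integral period ring.
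\end{abstract}

\maketitle

\section*{Introduction}

Let $F/\bbQ_p$ be finite and let $(G,\{\mu\},[b])$ be a period datum, consisting of a connected reductive $F$-group, a geometric conjugacy class of cocharacters, and a class $[b]\in B(G)$. A point $x$ of the $\Bp$-Grassmannian modifies the $G$-bundle $\cE_b$ on the Fargues--Fontaine curve into a bundle $\cE_{b,x}$. The point is \emph{admissible} if $\cE_{b,x}$ is semistable. It is \emph{weakly admissible} if no parabolic reduction coming from the isocrystal destabilizes $\cE_{b,x}$ \cite{Vie,CT}. In the Schubert variety and in its open cell we obtain open subsets
\[
\Gr^\adm_{\le\mu,b}\subset\Gr^\wa_{\le\mu,b}\subset\Gr_{\le\mu},\qquad
\Gr^\adm_{\mu,b}\subset\Gr^\wa_{\mu,b}\subset\Gr_{\mu},
\]
stable under the $\sigma$-centralizer $J_b(F)$. We use the Berkovich topology, and call an invariant set \emph{cocompact} if it is the union of the translates of one of its compact subsets. For minuscule $\mu$, the variety and the cell are both the flag variety, and these loci are the period domains of Rapoport--Zink \cite{RZ}.

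For minuscule $\mu$ and basic $[b]\in B(G,\mu)$, Chen--Fargues--Shen conjectured that the admissible locus is cocompact precisely when it equals the weakly admissible locus \cite[Conjecture~7.2]{CFS}. This was proved by Shram \cite{Shr} and by Mieda \cite{Mie}. Shram allows any $[b]$, and shows that the weakly admissible locus in a flag variety is always cocompact. According to \cite{Mie}, Sugeno has also proved cocompactness of the weakly admissible period domain. The proofs of Shram and Mieda use geometric invariant theory on projective varieties. For non-minuscule $\mu$ the space $\Gr_{\le\mu}$ is only a diamond, and weak admissibility is not pulled back from the flag variety \cite[Example~4.11]{Vie}, so these proofs do not apply. The separate question of when the two loci coincide is answered in \cite{CFS,Che23,She,Wu} in terms of Hodge--Newton decomposability \cite{GHN}.

Our first result is the conjecture for every period datum.

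\begin{introtheorem}[Theorems~\ref{thm:variety} and~\ref{thm:conjecture}]\label{thm:A}
Let $(G,\{\mu\},[b])$ be an arbitrary period datum over $F$.
\begin{enumerate}
\item The locus $\Gr^\wa_{\le\mu,b}$ is cocompact under $J_b(F)$.
\item If $D\subset\Gr^\adm_{\le\mu,b}$ is compact, then $\overline{J_b(F)\cdot D}\cap\Gr^\wa_{\le\mu,b}\subset\Gr^\adm_{\le\mu,b}$.
\item The following four conditions are equivalent:
\[
\begin{array}{ll}
\textup{(a)}\ \Gr^\adm_{\le\mu,b}\text{ is cocompact};\qquad&\textup{(b)}\ \Gr^\adm_{\le\mu,b}=\Gr^\wa_{\le\mu,b};\\[2pt]
\textup{(c)}\ \Gr^\adm_{\mu,b}\text{ is cocompact};&\textup{(d)}\ \Gr^\adm_{\mu,b}=\Gr^\wa_{\mu,b}.
\end{array}
\]
\end{enumerate}
\end{introtheorem}

The admissible locus is the open Newton stratum, and one can ask the same question about the other strata. Let $b$ be basic. Write $v(x)$ for the Harder--Narasimhan vector of the $G_\ad$-bundle induced by $\cE_{b,x}$, and $\cN$ for the finite set of values of $v$ on $\Gr_{\le\mu}$. Every $v\in\cN$ is bounded by the Galois average $\mu^\diamond$ of $\mu_\ad$. Let $\Sigma(v)$ be the set of simple roots whose coroots occur in $\mu^\diamond-v$. A subset $\Theta\subset\cN$ is \emph{convex} if $v_1\le v\le v_2$ with $v_1,v_2\in\Theta$ and $v\in\cN$ implies $v\in\Theta$. The convex subsets index the locally closed unions of Newton strata.

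\begin{introtheorem}[Theorem~\ref{thm:newton}]\label{thm:B}
Let $b$ be basic and $\Theta\subset\cN$ convex. The set $\{x\in\Gr_{\le\mu}:v(x)\in\Theta\}$ is cocompact under $J_b(F)$ if and only if
\begin{equation*}\tag{$*$}\label{eq:star}
v\in\Theta,\quad v'\in\cN,\quad v'\ge v,\quad \Sigma(v')=\Sigma(v)\qquad\Longrightarrow\qquad v'\in\Theta .
\end{equation*}
In particular, the stratum of $v$ is cocompact if and only if $v$ is maximal among the elements of $\cN$ with the same set $\Sigma(v)$.
\end{introtheorem}

For minuscule $\mu$ and $\Theta=\{0\}$ this recovers the conjecture in its original setting. To our knowledge the general statement is new even for flag varieties. For example, exactly $d(n-d)+1$ Newton strata in the Grassmannian of $d$-planes in $n$-space are cocompact under $\GL_n(F)$ (Remark~\ref{rem:example}). For non-basic $b$ we decide the question only for the admissible stratum.

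The Schubert variety in Theorem~\ref{thm:A}(i) cannot be replaced by the cell. Call $\mu$ \emph{quasi-minuscule} if $0$ is the one and only dominant coweight strictly below $\mu_\ad$.

\begin{introtheorem}[Theorem~\ref{thm:cell}]\label{thm:C}
Let $b$ be basic and let $G_\ad$ be $F$-simple. Then $\Gr^\wa_{\mu,b}$ is cocompact if and only if $\mu$ is minuscule, or $\mu$ is quasi-minuscule and $J_b$ is isotropic modulo its center.
\end{introtheorem}

We now describe the proofs. Shram minimizes the norm of a vector along an orbit in a representation. With no projective embedding at hand, we attach to a lattice $\Lambda\subset(\Bp)^n$ and to $g\in\GL_n(\breve F)$ the volume of the image of $g^{-1}A^n$ in $(\Bp)^n/\Lambda$. Here $A$ is a slight enlargement of $\Ainf$, chosen so that $A/\varpi$ is an algebra over the tilt. Small changes of volume can then be computed by determinants in characteristic $p$. It follows that on a split torus the logarithmic volume is a maximum of finitely many affine functions with integer slopes, like the logarithm of the norm of a vector. This volume is in the spirit of Fargues' reduction theory \cite{Far19} and of its extension in \cite{CP}. Adding a penalty term, as in Ekeland's variational principle \cite{Eke}, gives cocompactness for a family of open sets. The family starts with the weakly admissible locus and includes the Hodge--Newton irreducible locus.

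The second tool compares the limits of $x_i$ and $h_ix_i$. It is a lattice version of \cite[Theorem~C]{Shr} in which no semistability is assumed. It shows that a locally closed cocompact set contains every point of its closure that is in general position with respect to all rational parabolics. We find such points in all Hodge--Newton irreducible strata by using crystalline representations with open image \cite{Che14,GLX}.

Sections~\ref{sec:lattices} and~\ref{sec:limits} develop these two tools. Section~\ref{sec:varieties} proves the part of Theorem~\ref{thm:A} concerning Schubert varieties, and Section~\ref{sec:newton} proves Theorem~\ref{thm:B}. Section~\ref{sec:cells} proves Theorem~\ref{thm:C} and completes the proof of Theorem~\ref{thm:A}.

\section{Cocompactness of semistable loci of lattices}\label{sec:lattices}

\subsection{Hilbert--Mumford weights of lattices}

Let $\varpi$ be a uniformizer of $F$, with $\val(\varpi)=1$, and let $L$ be a completed algebraic closure of $F$. The letter $C$ denotes a complete algebraically closed extension of $L$, and $\Bp=\Bp(C)$. Choose $\varpi^\flat\in L^\flat$ with $(\varpi^\flat)^\sharp=\varpi$. We use the uniformizer $\xi=\varpi/[\varpi^\flat]-1$ of $\Bp$.

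A spatial diamond over $L$ is denoted by the same symbol as its Berkovich space \cite[\S13]{Sch}. This space is compact Hausdorff, and its points are represented by $C$-valued points. It is a quotient of the Berkovich spectrum of any affinoid perfectoid cover.

Let $V$ be an $\breve F$-vector space of dimension $n$. A \emph{lattice} is a $\Bp$-lattice $\Lambda=g(V\otimes\Bp)$ in $V\otimes\BdR$, and its degree is $-\operatorname{ord}_\xi\det g$. Fix integers $n_0,d\ge0$. Let $Y$ be the Schubert variety of lattices such that $\xi^{n_0}\Lambda$ has colength $d$ in $V\otimes\Bp$. It is a spatial diamond \cite[Lecture~19]{SW}. In Sections~\ref{sec:lattices} and~\ref{sec:limits} we fix a connected reductive $F$-group $H$, a representation $\rho:H_{\breve F}\to\GL(V)$, and a rational character $\tau\in X^*(H_{\breve F})_\bbQ$. The group $H(F)$ acts continuously on $Y$, and we fix a nonempty closed invariant subset $X\subset Y$. Cocharacters of $H$ are always defined over $F$.

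A cocharacter $\lambda$ of $H$ gives a weight decomposition $V=\bigoplus_rV_r$. We keep the notation $V_r$, $V_{\ge r}$, $V_{\le r}$ after extending scalars to $\BdR$. If $x\in X$ is represented by $\Lambda$, let $\Lambda_r$ be the image of $\Lambda\cap V_{\ge r}$ in $V_r$, and put
\[
\gr_\lambda\Lambda=\bigoplus_r\Lambda_r,\qquad m(x,\lambda)=\langle\tau,\lambda\rangle-\sum_r r\deg\Lambda_r .
\]
We have $m(hx,\lambda)=m(x,h^{-1}\lambda h)$. The function $m(\cdot,\lambda)$ takes finitely many values on $X$. Let $m^-(\lambda)$ be the smallest and $m^+(\lambda)$ the largest. If $x,x'\in X$ are represented by $\Lambda,\Lambda'$, summation by parts gives
\begin{equation}\label{eq:abel}
m(x,\lambda)+m(x',-\lambda)=\sum_{r\in\bbZ}\bigl(\deg(\pr_{\le r}\Lambda)-\deg(\Lambda'\cap V_{\le r})\bigr),
\end{equation}
where $\pr_{\le r}$ is the projection to $V_{\le r}$ along $V_{>r}$.

\begin{lemma}\label{lem:gr}
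Let $x\in X$ be represented by $\Lambda$.
\begin{enumerate}
\item The points $\lambda(\varpi^k)x$ converge, as $k\to+\infty$, to the point $\gr_\lambda x\in X$ represented by $\gr_\lambda\Lambda$. We have $m(x,\lambda)=m(\gr_\lambda x,\lambda)=-m(\gr_\lambda x,-\lambda)$ and $m^-(\lambda)=-m^+(-\lambda)$.
\item We have $m(x,\lambda)+m(x,-\lambda)\ge0$, with equality if and only if $\Lambda=\gr_\lambda\Lambda$.
\item If $m(x,\lambda)=m^-(\lambda)$, then $\Lambda=\gr_\lambda\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Lambda=u\gr_\lambda\Lambda$, where $u-1$ strictly raises weights. The entries of $\lambda(t)u\lambda(t)^{-1}$ are polynomials in $t$. They define a family of lattices over $\underline{\cO_F}\times\Spa C$ with fiber $\lambda(t)\Lambda$ at $t\ne0$ and fiber $\gr_\lambda\Lambda$ at $0$. This proves the convergence. The formulas for $m$ hold by definition, and applying them to $\pm\lambda$ gives the last formula in (i).

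Since $\Lambda\cap V_{\le r}\subset\pr_{\le r}\Lambda$, assertion (ii) follows from \eqref{eq:abel}. In (iii) we have $m(x,-\lambda)\le m^+(-\lambda)=-m(x,\lambda)$, so (ii) applies.
\end{proof}

\begin{definition}
For a real number $\theta\ge0$, let $X(\theta)$ be the set of $x\in X$ with $m(x,\lambda)\ge\theta\,m^-(\lambda)$ for all cocharacters $\lambda$ of $H$. A point $x$ is \emph{generic} if $m(x,\lambda)=m^+(\lambda)$ for all $\lambda$.
\end{definition}

Thus $X(0)$ is the semistable locus, and every $X(\theta)$ is $H(F)$-stable.

\subsection{The volume cocycle}

Fix a maximal split torus $S\subset H$. This subsection proves the following statement.

\begin{proposition}\label{prop:cocycle}
There is a continuous function $c:H(F)\times X\to\bbR$ such that $c(gh,x)=c(g,hx)+c(h,x)$, with the following properties.
\begin{enumerate}
\item $c(\lambda(\varpi),x)\le m(x,\lambda)$ for all $x\in X$ and $\lambda\in X_*(S)$.
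\item For every $x\in X$ there are a neighborhood $U$ of $x$ and a constant $K$ such that $c(\lambda(\varpi),y)\ge m(x,\lambda)-K$ for all $y\in U$ and $\lambda\in X_*(S)$.
\end{enumerate}
\end{proposition}

Changing $\tau$, or multiplying all lattices by a power of $\xi$, adds $\langle\tau',\lambda\rangle$ to $m$ for some rational character $\tau'$. This is matched by adding $\val\tau'(h)$ to $c$. We therefore assume $\tau=0$ and $n_0=0$, and identify $V$ with $\breve F^n$ by a basis of $S$-eigenvectors.

Put $\Ainf=W_{\cO_F}(\cO_{C^\flat})$ and
\[
A=\Bigl\{\sum_{j\ge0}a_j\xi^j: a_j\in\Ainf\Bigr\}\subset\Bp .
\]
The kernel of $\Ainf\to\cO_C$ is generated by $[\varpi^\flat]\xi$. Hence $A\cap\xi\Bp=\xi A$ and $A/\xi A=\cO_C$, and $A[1/\varpi]$ surjects onto every $\Bp/\xi^k$. As $1+\xi$ is a unit of $A$, we have $\varpi A=[\varpi^\flat]A$. So $A/\varpi A$ is an algebra over $\Ainf/(\varpi,[\varpi^\flat])=\cO_{C^\flat}/\varpi^\flat$.

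An \emph{$A$-form} of a finite length $\Bp$-module $Q$ is a finitely generated $A$-submodule $N$ with $N[1/\varpi]=Q$. The \emph{length} of a finitely presented torsion $\cO_{C^\flat}$-module is the valuation of its Fitting ideal. It is additive in short exact sequences.

\begin{lemma}\label{lem:index}
Let $Q=Q_0\supset\dots\supset Q_d=0$ be a composition series, and let $N,N'$ be $A$-forms of $Q$.
\begin{enumerate}
\item Each $N\cap Q_i$ is an $A$-form of $Q_i$, and $\gr_iN=(N\cap Q_{i-1})/(N\cap Q_i)$ is free of rank one over $\cO_C$. The module $N/\varpi N$ is free of rank $d$ over $\cO_{C^\flat}/\varpi^\flat$.
\item Write $\gr_iN'=a_i\gr_iN$ with $a_i\in C^\times$. The number $[N:N']=\sum_i\val(a_i)$ is independent of the composition series. If $\varpi N\subset N'\subset N$, it is the length of $N/N'$ over $\cO_{C^\flat}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $N$ in the $C$-line $Q_0/Q_1$ is finitely generated and nonzero, hence isomorphic to $A/\xi A$. This module is finitely presented, so $N\cap Q_1$ is finitely generated. Induction gives the first assertion. The $\gr_iN$ have no $\varpi$-torsion, so $N/\varpi N$ is a successive extension of $d$ copies of $\cO_C/\varpi=\cO_{C^\flat}/\varpi^\flat$. This proves (i).

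If $\varpi N\subset N'\subset N$, then $N/N'$ is an $\cO_{C^\flat}$-module filtered with quotients $\cO_C/a_i$, so its length is $[N:N']$. For a fixed series, $[N:N'']=[N:N']+[N':N'']$. Independence of the series therefore reduces first to the case $N'\subset N$. The chain of forms $N'+\varpi^kN$ then reduces it to the case just treated.
\end{proof}

Let $x\in Y$ be represented by $\Lambda$, and put $Q=(\Bp)^n/\Lambda$. For $g\in\GL_n(\Bp(L))$, let $N(g)$ be the image of $g^{-1}A^n$ in $Q$, and set
\[
c_0(g,x)=[N(g):N(1)].
\]
Multiplication by $h$ is an isomorphism $(\Bp)^n/\Lambda\to(\Bp)^n/h\Lambda$. It follows that $c_0(gh,x)=c_0(g,hx)+c_0(h,x)$.

\begin{lemma}\label{lem:continuity}
For fixed $g$, the function $c_0(g,\cdot)$ is well defined and continuous on $Y$.
\end{lemma}
\begin{proof}
The space of chains $(\Bp)^n=\Lambda^0\supset\dots\supset\Lambda^d$ with steps of length one is an iterated projective bundle, and it surjects onto $Y$. Cover it by an affinoid perfectoid space $\Spa(R,R^+)$ on which the lines $\Lambda^{i-1}/\Lambda^i$ are trivial. We may pass to finite rational covers, since these give finite closed covers of the Berkovich spectrum.

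Suppose $u_1,\dots,u_n$ is a $\Bp(R)$-basis of $\Lambda^{i-1}$, with images $r_1,\dots,r_n$ in $\Lambda^{i-1}/\Lambda^i=R$. After a rational cover, some $r_k$ is a unit and all $r_j/r_k$ lie in $R^+$. Lift these ratios to $\tilde r_j\in\Ainf(R^+)$. Then $\xi u_k$ and the vectors $u_j-\tilde r_ju_k$, $j\ne k$, form a basis of $\Lambda^i$. At each $C$-valued point, the $A$-span of the new basis is the intersection of $\Lambda^i$ with the $A$-span of the old one. The old span has image $r_k\cO_C$ in the $i$-th line.

Run this recursion starting from the columns of $g^{-1}$, and also from the standard basis. On each member of a finite cover we obtain $r\in R^\times$ such that $c_0(g,x)=\val r(x)$ at all $C$-valued points. The case $R=C$ shows that $c_0$ is unchanged by enlarging $C$. The general case gives continuity.
\end{proof}

For $s\in\bbQ^n$, choose $t_i\in L^\flat$ with $\val(t_i)=s_i$ and put $f_x(s)=c_0(\operatorname{diag}([t_i]),x)$. This does not depend on the choice of the $t_i$. For integral $s$ one may use $\varpi^{s_i}$ in place of $[t_i]$. Let $\Xi$ be the finite set of $a\in\bbZ_{\ge0}^n$ with $\sum a_i=d$.

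\begin{lemma}\label{lem:tropical}
There are $w_a(x)\in[-\infty,0]$, for $a\in\Xi$, such that
\[
f_x(s)=\max_{a\in\Xi}\bigl(\langle a,s\rangle+w_a(x)\bigr)\qquad(s\in\bbQ^n).
\]
If $\lambda\in X_*(S)$ has weight vector $s$, then $m(x,\lambda)=\max\{\langle a,s\rangle:w_a(x)>-\infty\}$.
\end{lemma}
\begin{proof}
Let $q_1,\dots,q_n\in Q$ be the images of the basis vectors, and put $N_s=\sum_i[t_i]^{-1}Aq_i$. Then $f_x(s)=[N_s:N_0]$.

Suppose first that $s\in[-1,0]^n$, so that $\varpi N_0\subset N_s\subset N_0$. Identify $N_0/\varpi N_0$ with $(\cO_{C^\flat}/\varpi^\flat)^d$. It is generated by the elements $\xi^jq_i$ with $0\le j<d$. Lift these to vectors $e_{ij}$, which generate $\cO_{C^\flat}^d$. The span of the $t_i^{-1}e_{ij}$ contains $\varpi^\flat\cO_{C^\flat}^d$, so its cokernel is $N_0/N_s$. Computing the Fitting ideal gives
\[
f_x(s)=\max_I\Bigl(\sum_{(i,j)\in I}s_i-\val\det(e_{ij})_{(i,j)\in I}\Bigr),
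\]
where $I$ runs over the sets of $d$ pairs $(i,j)$.

Adding $r$ to all the $s_i$ adds $dr$ to both sides. The formula therefore holds on $[-\frac12,\frac12]^n$. By the cocycle relation, a formula of the same shape holds on every rational translate of this cube. Hence $f_x$ is convex, and at each point it has a supporting affine function with slope in $\Xi$. This gives the first assertion with $w_a(x)=\inf_s(f_x(s)-\langle a,s\rangle)\le0$.

For the second assertion we compute $\lim_{k\to\infty}f_x(ks)/k$. Let $Q_{\ge r}\subset Q$ be generated by the $q_i$ with $s_i\ge r$. The quotient $Q_{\ge r}/Q_{>r}$ has length $-\deg\Lambda_r$. The form induced on it by $N_{ks}$ contains $\varpi^{-kr}$ times the form generated by the $q_i$ with $s_i=r$. It is contained in $\varpi^{-kr}$ times the form induced by $N_0$, because $N_{ks}\subset Q_{>r}+\varpi^{-kr}N_0$. Using a composition series that refines this filtration, we find $f_x(ks)=-k\sum_rr\deg\Lambda_r+O(1)$.
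\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cocycle}]
Put $c(h,x)=c_0(\rho(h),x)$. This vanishes for $h$ in the open subgroup on which $\rho$ takes values in $\GL_n(\cO_{\breve F})$. Hence $c$ is continuous by Lemma~\ref{lem:continuity} and the cocycle relation. Property (i) follows from Lemma~\ref{lem:tropical}.

For (ii), let $a$ be a vertex of the convex hull of $\{a:w_a(x)>-\infty\}$, and let $e_i$ be the standard basis of $\bbZ^n$. Choose $s_0$ so far inside the normal cone at $a$ that $f_x(s)=\langle a,s\rangle+w_a(x)$ at $s_0$ and at all $s_0\pm e_i$. For $y$ near $x$, we have $|f_y-f_x|<\frac12$ at these points. If $a'\in\Xi$ attains the maximum defining $f_y(s_0)$, then
\[
\pm a'_i\le f_y(s_0\pm e_i)-f_y(s_0)<\pm a_i+1 .
\]
By integrality $a'=a$, and so $w_a(y)>w_a(x)-\frac12$. Applying this to the finitely many vertices gives (ii).
\end{proof}

\subsection{Cocompactness of the loci $X(\theta)$}

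The Cartan decomposition provides compact sets $C_1,C_2\subset H(F)$ with
\begin{equation}\label{eq:cartan}
H(F)=C_1\cdot\{\lambda(\varpi):\lambda\in X_*(S)\}\cdot C_2 .
\end{equation}
The passage from $S$ to $H$ in the next proof follows \cite[\S1]{Shr}.

\begin{theorem}\label{thm:theta}
For every $\theta\ge0$, the set $X(\theta)$ is open in $X$ and cocompact under $H(F)$.
\end{theorem}
\begin{proof}
Put $\delta(h)=\max_{x\in X}(-c(h,x))=\max_{x\in X}c(h^{-1},x)$. This function is subadditive, and it is bounded on compact sets. For $\lambda\in X_*(S)$, apply Proposition~\ref{prop:cocycle}(i) to the two expressions for $\delta$. We get $-m^-(\lambda)\le\delta(\lambda(\varpi))\le m^+(-\lambda)$, so $\delta(\lambda(\varpi))=-m^-(\lambda)$. Set $\phi_x(h)=c(h,x)+\theta\delta(h)$. Subadditivity gives
\begin{equation}\label{eq:ekeland}
\phi_{gx}(h)\ge\phi_x(hg)-\phi_x(g).
\end{equation}

Suppose that $\phi_x$ is bounded below. By \eqref{eq:ekeland}, so is every $\phi_{gx}$. For $\lambda\in X_*(S)$ and $k\ge0$ we have $\phi_{gx}(\lambda(\varpi^k))\le k\,(m(gx,\lambda)-\theta m^-(\lambda))$. Hence $m(gx,\lambda)\ge\theta m^-(\lambda)$. Every cocharacter is conjugate into $S$, so $x\in X(\theta)$.

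Conversely, let $x\in X(\theta)$. The compact set $C_2x$ lies in $X(\theta)$. By Proposition~\ref{prop:cocycle}(ii), it has an open neighborhood $U$ such that $\phi_y(\lambda(\varpi))$ is bounded below uniformly in $y\in U$ and $\lambda\in X_*(S)$. For $h=h_1\lambda(\varpi)h_2$ with $h_i\in C_i$, the difference $\phi_{x'}(h)-\phi_{h_2x'}(\lambda(\varpi))$ is uniformly bounded. By \eqref{eq:cartan}, $\phi_{x'}$ is therefore bounded below whenever $C_2x'\subset U$. This last condition defines a neighborhood of $x$. Thus $X(\theta)$ is open, and it is the set of $x$ for which $\phi_x$ is bounded below.

The set $D=\{x:\phi_x(h)\ge-1\text{ for all }h\}$ is closed in $X$ and contained in $X(\theta)$. Given $x\in X(\theta)$, choose $g$ with $\phi_x(g)\le\inf\phi_x+1$. Then $gx\in D$ by \eqref{eq:ekeland}.
\end{proof}

\section{Comparing orbit limits}\label{sec:limits}

We keep the setting of Section~\ref{sec:lattices}, with arbitrary $\tau$ and $n_0$. All limits are limits of nets.

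\begin{theorem}\label{thm:limits}
Suppose that $x_i\to x$ and $h_ix_i\to x'$ in $X$, with $h_i\in H(F)$. There are a cocharacter $\lambda$ of $H$ and an element $a\in H(F)$ such that
\[
m(x,\lambda)+m(ax',-\lambda)\le0,
\]
and such that $\gr_\lambda x=\gr_{-\lambda}(ax')$ if equality holds.
\end{theorem}
\begin{proof}
Write $h_i=k_i\nu_i(\varpi)l_i$ as in \eqref{eq:cartan}. After passing to a subnet, $k_i\to k$ and $l_i\to l$. If $(\lambda,a)$ works for the limits $lx$ and $k^{-1}x'$, then $(l^{-1}\lambda l,\,l^{-1}ak^{-1})$ works for $x$ and $x'$. So we may assume $h_i=\nu_i(\varpi)$.

On a further subnet, for any two weights $\chi,\chi'$ of $S$ in $V$, the integer $\langle\chi-\chi',\nu_i\rangle$ is constant or tends to $\pm\infty$. Subtracting one fixed $\nu_{i_0}$ from all $\nu_i$, and translating $x'$ accordingly, we make the constants zero. Take $\lambda=\nu_{i_1}$ with $i_1$ large. Then every $\nu_i$ has a single weight on each $\lambda$-weight space $V_r$. Its weight on $V_{r'}$ minus its weight on $V_r$ tends to $+\infty$ when $r'>r$. We prove the theorem for this $\lambda$ and $a=1$.

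Represent $x_i$ by $\Lambda^i$. By compactness, we may assume that the pairs $(\Lambda^i,h_i\Lambda^i)$ converge in the Berkovich space of $Y\times_LY$. The limit is represented by lattices $(\Lambda,\Lambda')$ over one field $C$, lying over $x$ and $x'$.

Fix $r$, let $1\le q\le\dim V_r$, and put $e=\dim V_{<r}+q$. The lowest $\lambda$-weight space in $\bigwedge^eV$ is $W=\det V_{<r}\otimes\bigwedge^qV_r$. After division by a power of $\varpi$, the operator $\bigwedge^eh_i$ becomes a diagonal matrix $u_i$ over $\cO_F$, and $u_i$ tends to the projection $\pi$ onto $W$. Scalars preserve lattices, so $u_i\bigwedge^e\Lambda^i\subset\bigwedge^eh_i\Lambda^i$.

The condition $u\bigwedge^e\Lambda\subset\bigwedge^e\Lambda'$ is closed in the triple $(u,\Lambda,\Lambda')$. Indeed, on an affinoid perfectoid cover of the space of triples, it says that finitely many elements of $\BdR(R)$ are integral. Their polar coefficients then have to vanish one after another, and each step defines a closed affinoid perfectoid subspace. We conclude that $\pi\bigwedge^e\Lambda\subset W\cap\bigwedge^e\Lambda'$.

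Write $\gr_{-\lambda}\Lambda'=\bigoplus\Lambda'_r$. We have $\Lambda=u\gr_\lambda\Lambda$ and $\Lambda'=u'\gr_{-\lambda}\Lambda'$, where $u-1$ raises weights and $u'-1$ lowers them. On $\bigwedge^eV$, the operator $u$ satisfies $\pi u=\pi$, and $u'$ fixes $W$ pointwise. The inclusion therefore reads
\begin{equation}\label{eq:wedge}
\bigotimes_{j<r}\det\Lambda_j\otimes{\textstyle\bigwedge^q}\Lambda_r\ \subset\ \bigotimes_{j<r}\det\Lambda'_j\otimes{\textstyle\bigwedge^q}\Lambda'_r .
\end{equation}
Taking $q=\dim V_r$ shows that every term of the sum \eqref{eq:abel} is $\le0$. This is the asserted inequality. If the sum vanishes, then $\deg\Lambda_r=\deg\Lambda'_r$ for all $r$. The case $q=1$ of \eqref{eq:wedge} then gives $\Lambda_r\subset\Lambda'_r$, and so $\Lambda_r=\Lambda'_r$.
\end{proof}

\begin{corollary}\label{cor:generic}
In Theorem~\ref{thm:limits}, if $x$ is generic, then $x'\in\overline{H(F)\cdot x}$.
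\end{corollary}
\begin{proof}
We have $m(ax',-\lambda)\le-m^+(\lambda)=m^-(-\lambda)$, so equality holds. By Lemma~\ref{lem:gr}(iii) and the theorem, $ax'=\gr_{-\lambda}(ax')=\gr_\lambda x$. Now apply Lemma~\ref{lem:gr}(i).
\end{proof}

\section{Cocompactness in Schubert varieties}\label{sec:varieties}

\subsection{The setup}\label{sec:setup}

Fix a period datum $(G,\{\mu\},[b])$. The cell $\Gr_\mu=\Gr_{G,\mu}$ is the $G(\Bp)$-orbit of $\mu(\xi)^{-1}$. It is open and dense in $X=\Gr_{G,\le\mu}$ \cite[Lecture~19]{SW}, \cite[\S4]{AGLR}. We work over $L$. The projection to the corresponding space over the completed maximal unramified extension of the reflex field is an equivariant surjection of compact Hausdorff spaces, so our results hold there too.

Passing to $G_\ad$ changes neither $X$ nor its subsets under consideration. The image of $J_b(F)$ in $J_{b_\ad}(F)$ has finite index, since $H^1(F,Z_G)$ is finite. \emph{From now on $G$ is adjoint.} For basic $b_0$, replacing $(G,b)$ by $(J_{b_0},bb_0^{-1})$ also changes nothing \cite[\S3.2]{Vie}. So we may assume that $G$ is quasi-split, or alternatively that $b=1$ if $b$ is basic. Results stated in the literature over $\bbQ_p$ apply over $F$ by restriction of scalars.

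Let $\Delta$ be the set of absolute simple roots, with its Galois action, and let $\omega_\alpha$ be the fundamental weights. Put $(\eta,\eta')=\sum_\alpha\langle\alpha,\eta\rangle\langle\alpha,\eta'\rangle$, the sum being over all roots. For a rational coweight $u$ we shall use the implication
\begin{equation}\label{eq:positivity}
\bigl(\langle\alpha,u\rangle\ge0\ \text{ or }\ \langle\omega_\alpha,u\rangle\ge0\bigr)\text{ for each }\alpha\in\Delta\quad\Longrightarrow\quad u\ge0 .
\end{equation}
To see it, write $u=u_+-u_-$ with $u_\pm\ge0$ of disjoint supports. Then $0\le(u_-,u)\le-(u_-,u_-)$.

We apply Section~\ref{sec:lattices} to $H=J_b$ and to the isocrystal $V=\operatorname{Lie}G\otimes\breve F$. The adjoint representation embeds $X$ as a closed subset of some $Y$ \cite[\S19.1]{SW}. We take $\tau=\sum_ss\det|_{V^{(s)}}$, where $V^{(s)}$ is the isoclinic part of slope $s$.

A cocharacter $\lambda$ of $J_b$ defines a parabolic $P_\lambda\subset G_{\breve F}$ with Levi subgroup $M_\lambda$, and its weight spaces $V_r$ are subisocrystals. The adjoint bundle $\cV_x$ of $\cE_{b,x}$ has degree zero. It is filtered by subbundles $\cV_x^{\ge r}$ whose graded pieces have degree $\deg\Lambda_r-t_N(V_r)$ and add up to $\cV_{\gr_\lambda x}$. Here $t_N$ is the sum of the slopes. Hence
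\begin{equation}\label{eq:degree}
m(x,\lambda)=-\sum_r\deg\cV_x^{\ge r}.
\end{equation}
Equivalently, $-m(x,\lambda)$ is the degree of the induced $P_\lambda$-reduction of $\cE_{b,x}$ against the dominant character $(\lambda,\cdot)$.

Weak admissibility \cite[\S4]{Vie}, \cite[\S3]{CT} asks for non-positive degree against every dominant character, for every reduction of $b$ to a Levi subgroup of a parabolic. These reductions are the ones attached to the pairs $(P_\lambda,M_\lambda)$. Up to positive multiples, the dominant rational characters are the $(\lambda',\cdot)$ with $\lambda'$ a dominant central cocharacter of $M_\lambda$ lying in $J_b$. Therefore
\[
X^\wa:=\Gr^\wa_{\le\mu,b}=X(0).
\]
The admissible locus $X^\adm$ is the set where $\cV_x$ is semistable. It is open \cite[Lecture~22]{SW}, and it lies in $X^\wa$ by \eqref{eq:degree}.

\subsection{Extremal weights}

Write $\bar g\in G(C)$ for the reduction of $g\in G(\Bp)$, and $w_0$ for the longest element of the Weyl group.

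\begin{lemma}\label{lem:weights}
Let $\lambda$ be a cocharacter of $J_b$. Choose a maximal torus containing the images of $\lambda$ and $\nu_b$, and a Borel subgroup containing it for which $\lambda$ is dominant. Let $\mu$ be the dominant representative of $\{\mu\}$.
\begin{enumerate}
\item We have $m^-(\lambda)=(\lambda,\nu_b-\mu)$ and $m^+(\lambda)=(\lambda,\nu_b-w_0\mu)$.
\item The set $\{x\in X:m(x,\lambda)=m^-(\lambda)\}$ equals $\Gr_{M_\lambda,\le\mu}$. It is stable under $P_\lambda(\breve F)$, and the unipotent radical acts trivially on it.
\item Let $x=g\,\eta(\xi)^{-1}$ with $g\in G(\Bp)$ and $\eta\in\{\mu\}$. Then $m(x,\lambda)=m^+(\lambda)$ if and only if $\bar gP_\eta$ lies in the open $P_\lambda$-orbit of $G/P_\eta$. In this case $\gr_\lambda x\in\Gr_{M_\lambda,w_0\mu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Iwasawa decomposition, $x=u\,\eta'(\xi)^{-1}$ with $u$ a $\BdR$-point of the unipotent radical of the Borel subgroup. Then $\gr_\lambda x\in\Gr_{M_\lambda}$ and
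\begin{equation}\label{eq:iwasawa}
m(x,\lambda)=(\lambda,\nu_b-\eta').
\end{equation}
For $x\in X$ the dominant conjugate of $\eta'$ is $\le\mu$, so $w_0\mu\le\eta'\le\mu$. Both bounds occur, which proves (i).

If $m(x,\lambda)=m^-(\lambda)$, then $x=\gr_\lambda x$ by Lemma~\ref{lem:gr}(iii). So $x\in\Gr_{M_\lambda,\eta'}$ for some $M_\lambda$-dominant $\eta'\le\mu$ with $(\lambda,\mu-\eta')=0$. This means that $\eta'\le\mu$ for the order of $M_\lambda$. The reverse inclusion follows from \eqref{eq:iwasawa}. The function $m(\cdot,\lambda)$ is $P_\lambda(\breve F)$-invariant, and $\gr_\lambda$ is invariant under the unipotent radical. This proves (ii).

For (iii) we may take $\eta=w_0\mu$, so that the open orbit is $P_\lambda P_\eta/P_\eta$. If $\bar g\in P_\lambda P_\eta$, smoothness gives $g\in P_\lambda(\Bp)P_\eta(\Bp)$. The group $P_\eta(\Bp)$ fixes the point $\eta(\xi)^{-1}$. Hence $\gr_\lambda x\in\Gr_{M_\lambda,\eta}$ and $m(x,\lambda)=m^+(\lambda)$.

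Conversely, suppose that $m(x,\lambda)=m^+(\lambda)$. Let $W$ be an irreducible representation whose lowest weight $\psi$ is a positive multiple of $-(\lambda,\cdot)$. Let $w$ be a lowest weight vector and $\pi$ the linear form extracting its coefficient. By the Bruhat decomposition, $\pi(hw)\ne0$ exactly when $h\in P_\lambda P_{-\lambda}$. The image under $\pi$ of the lattice of $x$ in $W\otimes\BdR$ is $\xi^{-\langle\psi,\eta'\rangle}\Bp$. By \eqref{eq:iwasawa}, $\langle\psi,\eta'\rangle=\langle\psi,\eta\rangle$, and this is the largest weight of $\eta$ on $W$. So $\pi\circ\bar g$ is nonzero on the top $\eta$-weight space, which is spanned by $P_\eta w$. We get $\bar g\in P_\lambda P_{-\lambda}P_\eta=P_\lambda P_\eta$.
\end{proof}

The dominant conjugate of $\lambda$ is Galois invariant, so $(\lambda,\mu)=(\lambda,\mu^\diamond)$ in these formulas.

\begin{lemma}\label{lem:dense}
If $X^\wa\ne\varnothing$, then $\nu_b\le\mu^\diamond$ and $\Gr^\adm_{\mu,b}$ is dense in $X$.
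\end{lemma}
\begin{proof}
Take $\nu_b$ dominant, and let $O\subset\Delta$ be a Galois orbit on which it is positive. A positive multiple $\lambda$ of the sum of the fundamental coweights in $O$ is a central cocharacter of $J_b$. Then $0\le m^+(-\lambda)=(\lambda,\mu^\diamond-\nu_b)$, so $\langle\omega_\alpha,\mu^\diamond-\nu_b\rangle\ge0$ for $\alpha\in O$. The simple roots vanishing on $\nu_b$ pair non-negatively with $\mu^\diamond-\nu_b$. By \eqref{eq:positivity}, $\nu_b\le\mu^\diamond$.

After twisting by a basic element we may assume $[b]\in B(G,\mu)$. For such $[b]$, Gleason and Louren\c co prove that the admissible locus is dense in the Schubert variety \cite[Theorem~1.1]{GL}. Its intersection with the dense open cell is therefore dense.
\end{proof}

\subsection{Cocompactness and admissibility}

The next lemma is the argument of \cite[Proposition~D]{Shr}, stated for lattices.

\begin{lemma}\label{lem:admissible-gr}
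If $\gr_\lambda x$ is admissible, so is $x$. If $x$ is admissible and $m(x,\lambda)=0$, then $\gr_\lambda x$ is admissible.
\end{lemma}
\begin{proof}
Semistable bundles of slope zero are stable under direct summands and extensions, which gives the first assertion. In the second, all $\deg\cV_x^{\ge r}$ are $\le0$, so they vanish by \eqref{eq:degree}. The subbundles $\cV_x^{\ge r}$ and their successive quotients are then semistable of slope zero.
\end{proof}

\begin{theorem}\label{thm:variety}
Assertions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:A} hold. In assertion \textup{(iii)}, we have $\textup{(a)}\Leftrightarrow\textup{(b)}$ and $\textup{(c)}\Rightarrow\textup{(b)}\Rightarrow\textup{(d)}$.
\end{theorem}
\begin{proof}
Assertion (i) is Theorem~\ref{thm:theta} with $\theta=0$.

For (ii), let $h_ix_i\to x'\in X^\wa$ with $x_i\in D$. We may assume $x_i\to x\in D$. Take $\lambda$ and $a$ as in Theorem~\ref{thm:limits}. Both $m(x,\lambda)$ and $m(ax',-\lambda)$ are non-negative, so both vanish and $\gr_\lambda x=\gr_{-\lambda}(ax')$. By Lemma~\ref{lem:admissible-gr}, this point is admissible, and then so is $ax'$.

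Condition (b) implies (a) by (i), and it obviously implies (d). Suppose that (a) or (c) holds and that $X^\wa\ne\varnothing$. By Lemma~\ref{lem:dense}, the translates of some compact subset of $X^\adm$ have dense union in $X$. Then (ii) gives (b).
\end{proof}

\begin{remark}[Adic version]
The map from the adic space of $X$ to its Berkovich space is a continuous surjection, and preimages of compact sets are quasicompact. An open invariant subset of $X$ is therefore cocompact if and only if its preimage is covered by the translates of a quasicompact open subset. Thus Theorems~\ref{thm:A} and~\ref{thm:C} decide the existence of Siegel domains in the sense of \cite{CFS,Mie}.
\end{remark}

\section{Cocompactness of Newton strata}\label{sec:newton}

\subsection{The Newton stratification}

In this section $b$ is basic. We twist so that $b=1$ and $J_b=G$. We use the following known facts.

\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=3em]
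\item The set $\cN$ consists of the vectors $v\le\mu^\diamond$ that are Harder--Narasimhan vectors of $G$-bundles with first Chern class $\mu^\sharp\in\pi_1(G)_{\operatorname{Gal}(\overline F/F)}$. Each of them occurs on the cell $\Gr_\mu$. See \cite[Corollary~A.10]{Rap} and \cite[\S5]{Vie}.
\item The sets $\{x:v(x)\ge v\}$ are closed in $X$ \cite[Lecture~22]{SW}. If $v\in\cN$, every $x\in\Gr_\mu$ with $v(x)\ge v$ lies in the closure of the stratum of $v$. This follows from the description of the topology of $|\Bun_G|$ in \cite[Theorem~1.1]{Vie} and the openness of $\Gr_\mu\to\Bun_G$ \cite[Theorem~IV.1.19]{FS}.
\item The slope vector of any parabolic reduction of a $G$-bundle is bounded by its Harder--Narasimhan vector \cite[Theorem~4.5.1]{Schi}, \cite[\S1]{CFS}. Hence $m(x,\lambda)\ge-(\lambda,v(x))$, where $\lambda$ is replaced by its dominant conjugate on the right.
\item Suppose that $[b']\in B(G,\mu')$ and that every simple coroot occurs in $\mu'^\diamond-\nu_{b'}$. Then there are a finite extension $K/\breve F$ and a crystalline representation $\operatorname{Gal}(\overline K/K)\to G(F)$ with invariants $([b'],\{\mu'\})$ and open image. This is \cite[Theorem~1.14(c)]{GLX}, which extends \cite{Che14}.
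\end{enumerate}

We call $v\in\cN$ \emph{irreducible} if $\Sigma(v)=\Delta$. Let $X^\irr$ be the union of the irreducible strata.

\subsection{Hodge--Newton reduction}

Let $\Sigma=\Sigma(v)$ for some $v\in\cN$, and write $\mu^\diamond-v=\sum_{\beta\in\Sigma}c_\beta\beta^\vee$. For $\alpha\notin\Sigma$ we have
\[
\langle\alpha,v\rangle=\langle\alpha,\mu^\diamond\rangle+\sum_{\beta\in\Sigma}c_\beta\,|\langle\alpha,\beta^\vee\rangle| .
\]
This vanishes exactly when $\alpha$ is orthogonal to $\Sigma$ and to $\mu^\diamond$. Let $\Sigma_0$ be the set of such $\alpha$, and put $\Sigma'=\Sigma\sqcup\Sigma_0$. It depends only on $\Sigma$. If $\mu$ is nontrivial on every $F$-simple factor of $G$, then $\Sigma'=\Delta$ forces $\Sigma=\Delta$.

The following form of the Hodge--Newton decomposition is close to one in \cite{Vie}. We include a proof.

\begin{lemma}\label{lem:HN}
There is a cocharacter $\lambda$ of $G$ such that $M=M_\lambda$ has simple roots $\Sigma'$. Write $M_\ad=M_1\times M_0$ according to $\Sigma'=\Sigma\sqcup\Sigma_0$, and put $X_M=\Gr_{M,\le\mu}\cong\Gr_{M_1,\le\mu}$.
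\begin{enumerate}
\item Every $x\in X$ with $\Sigma(v(x))=\Sigma$ has a $G(F)$-translate in $X_M$.
\item For $y\in X_M$, the vector $\mu^\diamond-v(y)$ is the same whether it is computed for $G$ or for $M_1$. In particular, $\Sigma(v(y))=\Sigma$ if and only if $y$ lies in the irreducible locus $X_M^\irr$ for $M_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma(v(x))=\Sigma$. Let $\mathcal P$ be the $F$-variety of parabolic subgroups of type $\Sigma'$, with its anticanonical embedding in $\mathbb P(W)$. The representation $W$ is absolutely irreducible. Its highest weight $\chi$ is Galois invariant and vanishes on the coroots in $\Sigma'$.

The roots outside $\Sigma'$ are positive on $v(x)$. So the Harder--Narasimhan reduction of $\cE_{1,x}$ induces a reduction of type $\Sigma'$. This gives a line subbundle $\mathcal L\subset\cE_{1,x}(W)$ of degree $e=\langle\chi,v(x)\rangle=\langle\chi,\mu\rangle$. Since $x\in X$, we have $\cE_{1,x}(W)\subset W\otimes\cO(e\infty)$. Hence $\mathcal L(-e\infty)$ is a line bundle of degree zero inside $W\otimes\cO$. It is trivial, and $H^0(\cO)=F$, so it is generated by a vector of $W$. The reduction is thus induced by a point $P\in\mathcal P(F)$.

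Choose $\lambda$ with $P_\lambda=P$. Then $m(x,\lambda)=-(\lambda,v(x))=-(\lambda,\mu)=m^-(\lambda)$, so $x\in X_M$ by Lemma~\ref{lem:weights}(ii). Rational parabolics of the same type are conjugate under $G(F)$, which proves (i). The isomorphism $X_M\cong\Gr_{M_1,\le\mu}$ holds because $\mu$ is trivial in $M_0$.

For $y\in X_M$, the Harder--Narasimhan vector of the $M$-bundle attached to $y$ is $\mu^\diamond$ minus a non-negative combination of coroots in $\Sigma$. It is dominant for $M$, and it pairs non-negatively with the other simple roots. It therefore equals $v(y)$, which proves (ii).
\end{proof}

\begin{proposition}\label{prop:irr}
The locus $X^\irr$ is cocompact under $G(F)$.
\end{proposition}
\begin{proof}
We may assume that $X^\irr\ne\varnothing$, so that $\mu$ is nontrivial on every $F$-simple factor. Choose $0<\theta<1$ with $v\le\theta\mu^\diamond$ for the finitely many irreducible $v$. By (N3) and Lemma~\ref{lem:weights}(i), $X^\irr\subset X(\theta)$.

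If $x\notin X^\irr$, then $\Sigma'\ne\Delta$ for $\Sigma=\Sigma(v(x))$. Lemma~\ref{lem:HN} gives $\lambda\ne0$ with $m(x,\lambda)=m^-(\lambda)=-(\lambda,\mu^\diamond)<0$. So $x\notin X(\theta)$. Thus $X^\irr=X(\theta)$, and Theorem~\ref{thm:theta} applies.
\end{proof}

\subsection{Generic points in Newton strata}

\begin{proposition}\label{prop:generic}
For every irreducible $v\in\cN$ there is a generic point $x\in\Gr_\mu$ with $v(x)=v$. Such a point is weakly admissible.
\end{proposition}
\begin{proof}
Let $\cE_{b'}$ be the bundle occurring on the stratum of $v$. Then $\nu_{b'}=-w_0v$, and (N4) applies to $[b']\in B(G,-w_0\mu)$. The resulting representation $r$ corresponds to a Galois-equivariant modification of $\cE_{b'}$ into the trivial bundle, on which the Galois group acts through $r$.

Reading this modification backwards gives $x\in\Gr_\mu(L)$ with $v(x)=v$ and $\gamma(x)=r(\gamma)^{-1}x$ for all $\gamma\in\operatorname{Gal}(\overline K/K)$. Concretely, the lattice of $x$ is $D_{\mathrm{dR}}(r)\otimes_K\Bp$. Every cocharacter $\lambda$ of $G$ is defined over $F$, so $m(\gamma(x),\lambda)=m(x,\lambda)$. Hence $m(r(\gamma)x,\lambda)=m(x,\lambda)$ for all $\gamma$.

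Write $x=g\,\mu(\xi)^{-1}$. The image of $r$ is Zariski dense in $G_L$, so some $r(\gamma)\bar gP_\mu$ lies in the open $P_\lambda$-orbit. Lemma~\ref{lem:weights}(iii) gives $m(x,\lambda)=m^+(\lambda)$. Finally, $m^+(\lambda)=-(\lambda,w_0\mu)\ge0$.
\end{proof}

For minuscule $\mu$, the existence of weakly admissible points in these strata is a theorem of Viehmann \cite[Theorem~1.3]{Vie}.

\subsection{The classification}

\begin{theorem}\label{thm:newton}
Let $\Theta\subset\cN$ be convex. Then $Z=\{x\in X:v(x)\in\Theta\}$ is cocompact if and only if $\Theta$ satisfies \eqref{eq:star}.
\end{theorem}
\begin{proof}
Assume \eqref{eq:star}. Fix a set $\Sigma$ and take $M$ as in Lemma~\ref{lem:HN}. By \eqref{eq:star} and (N2), the set $Z\cap X_M^\irr$ is closed in $X_M^\irr$. The image of $M(F)$ in $M_1(F)$ has finite index, so Proposition~\ref{prop:irr} shows that $Z\cap X_M^\irr$ is cocompact under $M(F)$. Its $G(F)$-translates cover the part of $Z$ where $\Sigma(v(x))=\Sigma$. There are finitely many $\Sigma$, so $Z$ is cocompact.

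Conversely, let $Z=G(F)\cdot D$ with $D$ compact. Let $v\in\Theta$ and $v'\ge v$ satisfy $\Sigma(v')=\Sigma(v)$, and take $\lambda$ and $M$ as in Lemma~\ref{lem:HN} for this set. Both $v$ and $v'$ occur on $X_M^\irr$. Proposition~\ref{prop:generic}, applied to $M_1$, gives $x\in\Gr_{M,\mu}$ which is generic for $M_1$ and has $v(x)=v'$. By (N2), $x$ is a limit of points $x_i\in X_M$ with $v(x_i)=v$.

Choose $h_i\in G(F)$ with $h_ix_i\in D$. By the Iwasawa decomposition, $h_i=k_ip_i$ with $k_i$ in a fixed compact set and $p_i\in P_\lambda(F)$. After passing to a subnet, $p_ix_i$ converges to a point $x'\in Z$. By Lemma~\ref{lem:weights}(ii), $p_i$ acts on $X_M$ through an element of $M_1(F)$. Corollary~\ref{cor:generic} for $M_1$ now gives $x'\in\overline{M_1(F)\cdot x}$, so $v(x')\ge v'$ by (N2). We have $v\le v'\le v(x')$ with both ends in $\Theta$, and convexity gives $v'\in\Theta$.
\end{proof}

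\begin{remark}\label{rem:example}
Take $G=\GL_n$, $b=1$ and $\mu=(1^d,0^{n-d})$ with $0<d<n$. The strata correspond to concave lattice polygons from $(0,0)$ to $(n,d)$ with slopes in $[0,1]$. The set $\Sigma(v)$ records the multiplicities of the slopes $0$ and $1$. Apart from the polygon of $\mu$, there are $d(n-d)$ possibilities for these multiplicities. Suppose the remaining part has width $d'+c'$ and height $d'$. If $d'=1$ or $c'=1$, it is a straight line. Otherwise the unique maximal choice has slopes $(d'-1)/d'$ and $1/c'$. So exactly $d(n-d)+1$ strata are cocompact.
\end{remark}

\section{Cocompactness in Schubert cells}\label{sec:cells}

\subsection{The basic case}

In this subsection $b=1$ and $G$ is adjoint and $F$-simple.

\begin{theorem}\label{thm:cell}
The locus $\Gr^\wa_{\mu,1}$ is cocompact if and only if $\mu$ is minuscule, or $\mu$ is quasi-minuscule and $G$ is isotropic.
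\end{theorem}
\begin{proof}
If $\mu$ is minuscule, the cell is $X$ and Theorem~\ref{thm:variety} applies.

Suppose that neither condition holds. Then there is a dominant $\mu'<\mu$ such that $\mu'\ne0$ or $G$ is anisotropic. Put $x=g\,\mu'(\xi)^{-1}$, where $\bar g$ lies over the generic point of $G_L$. By Lemma~\ref{lem:weights} for $\mu'$, and because $G$ is $F$-simple, $m(x,\lambda)=-(\lambda,w_0\mu')>0$ for all $\lambda\ne0$. So $x$ lies in the open set $X^\wa$, and it is a limit of points $x_i\in\Gr^\wa_{\mu,1}$. If this locus were cocompact, we could arrange that $h_ix_i\to x'\in\Gr^\wa_{\mu,1}$. Theorem~\ref{thm:limits} would then force $\lambda=0$ and $x=ax'$. This is impossible, since $x\notin\Gr_\mu$.

Finally, let $\mu$ be quasi-minuscule and $G$ isotropic. Then $X=\Gr_\mu\sqcup\{e\}$, where the base point $e$ is weakly admissible. Let $U\subset X^\wa$ be a compact neighborhood of $e$. We claim that the orbit of every $y\in\Gr_\mu$ leaves $U$.

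Otherwise $\gr_\lambda y\in X^\wa$ for all $\lambda$. By Lemma~\ref{lem:gr}(i), $m(y,\lambda)=0$ for all $\lambda$. By Lemma~\ref{lem:gr}(ii), the lattice of $y=g\,\mu(\xi)^{-1}$ is then fixed by every $\lambda(F^\times)$. So all split tori fix its Bia{\l}ynicki-Birula image $\bar gP_\mu$. These tori generate a nontrivial normal $F$-subgroup, which must be $G$. But $G$ has no fixed point on $G/P_\mu$, and the claim follows.

Choose compact sets $D\subset X^\wa$ and $\Omega=\Omega^{-1}\subset G(F)$ such that $G(F)\cdot D=X^\wa$ and $\Omega$ generates $G(F)$. An orbit that meets $U$ and leaves it also meets $\Omega U\setminus U$. Hence every orbit in $\Gr^\wa_{\mu,1}$ meets the compact set $(D\cup\Omega U)\setminus\operatorname{int}U$, which is contained in $\Gr^\wa_{\mu,1}$.
\end{proof}

\begin{corollary}\label{cor:basic}
If $\Gr^\adm_{\mu,1}=\Gr^\wa_{\mu,1}$, then this locus is cocompact.
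\end{corollary}
\begin{proof}
Suppose that $\mu'<\mu$ is dominant. By Theorem~\ref{thm:cell}, it suffices to show that $\mu'=0$ and that $G$ is isotropic. The computation is that of the minute criterion \cite{GHN,CFS}.

Choose a Galois orbit $O\subset\Delta$ meeting the support of $\mu-\mu'$, and put $\omega=\sum_{\beta\in O}\omega_\beta$. Then $\langle\omega,\mu\rangle\ge\langle\omega,\mu'\rangle+1$. In the quasi-split inner form of $G$, consider the Levi subgroup with simple roots $\Delta\setminus O$. Its semistable bundles are classified by their first Chern classes \cite{Far20}. Adding $\beta^\vee$ to this class, for $\beta\in O$, raises the degree against $\omega$ by $1$ and does not change the Chern class of the induced bundle. So there is a $G$-bundle with first Chern class $\mu^\sharp$ whose Harder--Narasimhan vector $v$ vanishes on $\Delta\setminus O$ and satisfies $0<\langle\omega,v\rangle\le1$. By \eqref{eq:positivity} and (N1), $v\in\cN$.

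If $v$ were irreducible, Proposition~\ref{prop:generic} would give a weakly admissible point of the cell that is not admissible. Hence $\Sigma'\ne\Delta$ for $\Sigma=\Sigma(v)$, and $G$ is isotropic by Lemma~\ref{lem:HN}. The roots outside $\Sigma'$ are positive on $v$, so $\Delta\setminus\Sigma'=O$. This gives $\langle\omega,\mu\rangle=\langle\omega,v\rangle\le1$. Therefore $\langle\omega,\mu'\rangle=0$, and $\mu'=0$ because $G$ is $F$-simple.
\end{proof}

Both loci are nonempty for basic $b$, and they are compatible with products. By \S\ref{sec:setup}, the corollary thus holds for every reductive group and every basic $b$.

\subsection{The general case}

Let $b$ be arbitrary. We take $G$ quasi-split and adjoint. By \cite[\S6]{Kot}, we may assume that $\nu_b$ is dominant and that $b$ is a basic element of the standard Levi subgroup $M$ centralizing $\nu_b$. The $\sigma$-centralizers of $b$ in $M$ and in $G$ agree. Fix a positive multiple $\lambda$ of $\nu_b$ that is a cocharacter. It is central in $J_b$, and $M_\lambda=M$.

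The next statement is part of the criteria of Chen \cite{Che23} and Wu \cite{Wu}. We give a short proof. The idea of moving a point by an automorphism of $\cE_b$ is Chen's.

\begin{lemma}\label{lem:nonbasic}
If $\Gr^\adm_{\mu,b}=\Gr^\wa_{\mu,b}\ne\varnothing$, then $(\nu_b,\mu^\diamond-\nu_b)=0$.
\end{lemma}
\begin{proof}
Let $\mathfrak u\subset V$ be the part of negative slopes. It is the Lie algebra of the unipotent radical of $P_{-\lambda}$. The associated vector bundle $\cE(\mathfrak u)$ has positive slopes, and the exponential of any of its global sections is an automorphism of $\cE_b$.

We first find a section $a$, over a suitable $C$, whose value at $\infty$ lies over the generic point of $\mathfrak u_L$. Bundles with positive slopes are generated by global sections. So for large $h$ there is a map $\cO(1/h)^k\to\cE(\mathfrak u)$ on the curve over $L^\flat$ that is surjective at $\infty$. The values at $\infty$ of the images of global sections form an $F$-subspace spanning $\mathfrak u_L$. This subspace is Zariski dense. Now the sections of $\cO(1/h)^k$ are parametrized by a perfectoid open polydisc over $L$ \cite[Proposition~II.2.5]{FS}. Every nonzero polynomial on $\mathfrak u_L$ thus pulls back to a nonzero power series on the polydisc. Such a series does not vanish at a Gauss point, and we let $a$ be the section given by a Gauss point.

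After enlarging $C$, choose $g\in M(\Bp)$ such that $\bar g$ is generic over the field of definition of $a$. Put $y=g\,\mu(\xi)^{-1}$ and $x=\exp(a)y$. The reduction of $\exp(a)g$ is a generic point of $P_{-\lambda}$ over $L$, and $P_{-\lambda}P_\mu$ is open in $G$. By Lemma~\ref{lem:weights}(iii), $x$ is generic. Since $X^\wa\ne\varnothing$, the function $m^+$ is non-negative, so $x$ is weakly admissible. By hypothesis it is admissible.

As $\cE_{b,y}\cong\cE_{b,x}$, the point $y$ is admissible too. It is fixed by $\lambda$, so Lemma~\ref{lem:gr}(i) gives $0=m(y,\lambda)=(\lambda,\nu_b-\mu^\diamond)$.
\end{proof}

\begin{theorem}\label{thm:conjecture}
If $\Gr^\adm_{\mu,b}=\Gr^\wa_{\mu,b}$, then this locus is cocompact. Consequently, conditions \textup{(a)--(d)} of Theorem~\ref{thm:A} are equivalent.
\end{theorem}
\begin{proof}
We may assume that the locus is nonempty. By Lemmas~\ref{lem:dense} and~\ref{lem:nonbasic}, $\mu^\diamond-\nu_b$ is a combination of coroots of $M$. For $y\in\Gr_{M,\mu}$, the associated $M$-bundle therefore has degree zero against all $F$-rational characters of $M$.

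It follows that $y$ is admissible for $M$ if and only if it is admissible for $G$. The same holds for weak admissibility. Indeed, both conditions concern the cocharacters of $J_b$ and are given by \eqref{eq:iwasawa}. The central part of a cocharacter contributes zero. On each $F$-simple factor of $M$, our inner product is a positive multiple of the one attached to that factor.

So the two loci agree in $\Gr_{M,\mu}$. By Corollary~\ref{cor:basic}, there is a compact set $D$ with $J_b(F)\cdot D=\Gr^\adm_{M,\mu,b}$. Let $D'$ be a compact neighborhood of $D$ in the locally compact space $\Gr^\adm_{\mu,b}$.

Let $x\in\Gr^\adm_{\mu,b}$. Then $0\le m(x,-\lambda)\le m^+(-\lambda)=(\lambda,\mu^\diamond-\nu_b)=0$. The point $y=\gr_{-\lambda}x$ is admissible by Lemma~\ref{lem:admissible-gr}. It lies in $\Gr_{M,\mu}$ by Lemma~\ref{lem:weights}(iii), applied to $-\lambda$ and the opposite Borel subgroup. Choose $h\in J_b(F)$ with $hy\in D$. Since $h\lambda(\varpi^{-k})x\to hy$, some translate of $x$ lies in $D'$.

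This proves $\textup{(d)}\Rightarrow\textup{(c)}$. The remaining implications are in Theorem~\ref{thm:variety}.
\end{proof}

\end{document}
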